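\documentclass{amsart}
\usepackage{a4wide,amssymb,enumerate,hyperref}

\title[Lipschitz codings of toral translations]{Lipschitz Rauzy fractals and symbolic codings of toral translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toral translations; natural codings; bounded remainder sets; $S$-adic dynamical systems; Rauzy fractals; Lipschitz boundaries}
\subjclass[2020]{37B10, 11K38, 28A75, 52C23}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
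\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{abstract}
Berth\'e, Steiner and Thuswaldner used continued fraction algorithms to construct natural codings of toral translations in which every cylinder is a bounded remainder set. The atoms of these codings are Rauzy fractals, and it was conjectured that such atoms are never piecewise smooth. We determine how regular they can be.

In every dimension, almost every translation has such a coding by a unimodular $S$-adic shift whose Rauzy fractals, together with all their cylinders, are regions between two Lipschitz graphs. Without the requirement of unimodular substitutions, the same holds for every minimal translation. This is optimal: in dimension at least two, no atom is a Lipschitz domain, and no atom has its boundary in a countable union of $C^1$ hypersurfaces. In particular, the conjecture is true, although the boundaries need not be fractal.
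\end{abstract}

\maketitle

\section{Introduction}

A Sturmian sequence records the visits of an orbit of a circle rotation to two intervals. Each finite word then corresponds to an interval whose endpoints lie in a single orbit. By a theorem of Hecke and Ostrowski, such an interval is a bounded remainder set: the number of visits to it stays within a constant of the expected value. Sturmian codings thus combine the simplest possible geometry with bounded discrepancy at all scales. On higher-dimensional tori, these two features have been found separately.

Simple geometry is provided by polytopes. Grepstad and Lev \cite{GL} proved that parallelepipeds spanned by orbit vectors are bounded remainder sets, and they found obstructions for general polytopes in terms of Hadwiger invariants. The partition behind hypercubic billiard words consists of such parallelepipeds. However, B\'edaride, Berth\'e and Julien \cite{BBJ} showed that billiard words have unbalanced factors, so the bounded remainder property does not pass from letters to words.

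Bounded discrepancy at all scales is provided by the construction of Rauzy \cite{Rauzy} and its $S$-adic extensions \cite{BST19,BST,FN}. The main theorem of Berth\'e, Steiner and Thuswaldner \cite[Theorems~3.1 and~3.5]{BST} concerns a continued fraction algorithm that satisfies the Pisot condition and has a suitable periodic point with purely discrete spectrum. It states that almost every associated $S$-adic shift is a bounded natural coding of a translation, with Rauzy fractals as atoms. If the substitutions are proper, all cylinders are bounded remainder sets. This applies to almost all translations of $\TT^2$ and~$\TT^3$. The spectral statement has recently been extended to nonunimodular substitutions in \cite{BMNST}, which also reports announced proofs of the Pisot conjecture; these would make the hypothesis on the spectrum of the periodic point superfluous. We use none of these later developments.

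About the boundaries of the atoms, the theorem of \cite{BST} asserts only that they are null sets. By analogy with Bowen's theorem on Markov partitions \cite{Bowen}, its authors expected that bounded remainder sets that extend to words must have fractal boundary. They conjectured that, in dimension at least two, the boundary cannot be piecewise smooth \cite[Conjecture~3.9]{BST}.

In the present paper, we strengthen the conclusion of that theorem to the best possible regularity. We give informal statements here; the precise ones are Theorems~\ref{t:sadic}, \ref{t:every} and~\ref{t:sharp}.

\begin{thmA}
For each $d\ge3$, almost every translation of $\TT^{d-1}$ has a natural coding by a proper unimodular $S$-adic shift on $d$ letters in which every cylinder is a bounded remainder set and is the region between two Lipschitz graphs. In particular, the Rauzy fractals have finite perimeter and their boundaries have dimension $d-2$.
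\end{thmA}

The exceptional set can be removed altogether if we no longer ask for unimodular substitutions.

\begin{thmB}
Every minimal translation of $\TT^{d-1}$ has a natural coding on $d$ letters in which every cylinder is a bounded remainder set and is the region between two Lipschitz graphs.
\end{thmB}

So the boundaries need not be fractal. Nevertheless the conjecture holds, and in a form which shows that Theorems~A and~B cannot be improved.

\begin{thmC}
If $d\ge3$ and all cylinders of a natural partition are bounded remainder sets, then no atom is a Lipschitz domain, and no atom has its boundary in a countable union of $C^1$ hypersurfaces.
\end{thmC}

Our constructions rest on monotonicity. We regard a renormalization step as a map on almost vertical curves, and we make this map preserve the order defined by a cone. The cone shrinks a little at each step but keeps a nonempty interior. The limiting atoms are then convex for this order, which yields the Lipschitz graphs and the tiling property at the same time. No coincidence condition is needed. For Theorem~A, the steps are substitutions given by cutting sequences. For Theorem~B, they come from de Bruijn's multigrid method \cite{dB}. The proof of Theorem~C is inspired by the invariants of \cite{GL}.

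\subsection*{Outline of the paper}
Section~\ref{s:def} fixes the terminology and Section~\ref{s:main} states the results. Section~\ref{s:prep} develops the tools on cones, curves and bounded remainder sets. The proofs are given in Section~\ref{s:proofs}, and Section~\ref{s:ex} contains examples and two open questions.

\section{Mise en sc\`ene}\label{s:def}

Throughout, $d\ge3$, $m=d-1$ and $V=\RR^m$. We write $\lambda$ for Lebesgue measure and $\cH^{m-1}$ for Hausdorff measure. The translation $R_\alpha:x\mapsto x+\alpha$ of $\TT^m$ is assumed to be minimal, that is, $1,\alpha_1,\dots,\alpha_m$ are rationally independent. The group $\Gamma=\ZZ^m+\ZZ\alpha$ is dense in~$V$. The \emph{height} of $\gamma=z+n\alpha$ is $h(\gamma)=n$.

\subsection{Natural codings and bounded remainder sets}
For a measurable set $A\subset V$ of finite measure, put
\[
\chi_A(x)=\sum_{z\in\ZZ^m}\one_A(x+z),\qquad S_n\chi_A(x)=\sum_{k=0}^{n-1}\chi_A(x+k\alpha).
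\]
Then $A$ is a \emph{bounded remainder set} if $|S_n\chi_A(x)-n\lambda(A)|$ is bounded uniformly in $n$ and in almost every~$x$.

We follow \cite[Definitions~2.4 and~2.5]{BST}. A \emph{natural partition} for $R_\alpha$ consists of nonempty sets $F_1,\dots,F_\ell\subset V$, called atoms, and vectors $t_i\in\alpha+\ZZ^m$ with the following properties. Each atom is the closure of its interior and has null boundary, and distinct atoms meet in null sets. The union $F$ of the atoms satisfies $\lambda(F)=1$, $F+\ZZ^m=V$ and $F_i+t_i\subset F$. The map $\tilde R(x)=x+t_i$ for $x\in F_i$ is then an almost everywhere defined lift of $R_\alpha$ to~$F$.

The \emph{cylinder} of a word $w=i_0\cdots i_n$ is the open set
\[
U_w=\bigcap_{k=0}^n\big(\inte F_{i_k}-t_{i_0}-\dots-t_{i_{k-1}}\big).
\]
Let $X\subset\{1,\dots,\ell\}^\NN$ be the shift whose language consists of the words with $U_w\ne\emptyset$. It is a \emph{natural coding} if $\bigcap_n\overline{U_{i_0\cdots i_n}}$ is a single point for each $(i_n)\in X$. A natural coding with bounded $F$ is minimal, uniquely ergodic and measurably conjugate to $R_\alpha$; see \cite{Chevallier} and \cite[Lemma~5.12]{BST}.

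\begin{definition}[Multiscale and Lipschitz partitions]
A natural partition is \emph{multiscale} if all its cylinders are bounded remainder sets. It is \emph{Lipschitz} if there are a unit vector $v$ and a constant $L$ such that every cylinder has the form
\[
U_w=\{y+sv : y\in v^\perp,\ f_w(y)<s<g_w(y)\}
\]
with $L$-Lipschitz functions $f_w,g_w:v^\perp\to\RR$.
\end{definition}

The coding by a multiscale partition is balanced for words \cite[Proposition~4.10]{BST}. For a Lipschitz partition, $\cH^{m-1}(\partial U_w)\le C(\diam U_w)^{m-1}$ with $C$ independent of~$w$.

A set is a \emph{Lipschitz domain} if near each boundary point it coincides with the epigraph of a Lipschitz function in some direction. A region between two Lipschitz graphs may fail to have this property where the graphs meet. A \emph{$C^1$ hypersurface} is an embedded $C^1$ submanifold of codimension one.

\subsection{$S$-adic shifts and Rauzy fractals}
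A substitution on $\{1,\dots,d\}$ is \emph{unimodular} if its incidence matrix has determinant $\pm1$, and \emph{positive} if this matrix is positive. It is \emph{proper} if the images of all letters have the same first letter and the same last letter.

For a sequence $\bsigma=(\sigma_n)_{n\ge0}$ of substitutions, put $\sigma_{[0,n)}=\sigma_0\circ\dots\circ\sigma_{n-1}$. The shift $X_{\bsigma}$ consists of the sequences all of whose factors occur in words $\sigma_{[0,n)}(j)$. It is minimal if all $\sigma_n$ are positive. A vector $\bu$ is a \emph{generalized right eigenvector} of $\bsigma$ if the images of $\RR_+^d$ under the incidence matrices of the $\sigma_{[0,n)}$ intersect in~$\RR_+\bu$.

Let $\Delta$ be the simplex of positive probability vectors in $\RR^d$, and let a prime denote deletion of the last coordinate. If $\bu\in\Delta$ is a generalized right eigenvector, the \emph{Rauzy fractal} $\cR'_{\bsigma}(i)\subset V$ is the closure of the set of points $(|p|_1,\dots,|p|_m)-|p|\,\bu'$, where $pi$ is a prefix of $\sigma_{[0,n)}(j)$ for infinitely many pairs $(n,j)$. We will use the following result.

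\begin{theorem}[{\cite[Theorem~3.8]{BST}}]\label{t:BST}
Let $\{F_1,\dots,F_d\}$ be a bounded natural partition for a minimal translation of $\TT^{d-1}$. Suppose that its natural coding is $X_{\bsigma}$, for a sequence $\bsigma$ of unimodular substitutions. Then $\bu=(\lambda(F_1),\dots,\lambda(F_d))$ is a generalized right eigenvector of $\bsigma$, and there is an affine map sending $\cR'_{\bsigma}(i)$ onto $F_i$ for all~$i$. Moreover, $X_{\bsigma}$ is a natural coding of $R_{\bu'}$ with respect to the natural partition $\{-\cR'_{\bsigma}(i)\}$. If all $\sigma_n$ are proper, both partitions are multiscale.
\end{theorem}

\section{Main results}\label{s:main}

\subsection{Existence of Lipschitz codings}

\begin{theorem}\label{t:sadic}
For Lebesgue almost every $\bu\in\Delta$, there is a sequence $\bsigma$ of positive proper unimodular substitutions on $d$ letters, with generalized right eigenvector $\bu$, such that $X_{\bsigma}$ is a bounded natural coding of $R_{\bu'}$ with respect to $\{-\cR'_{\bsigma}(i):1\le i\le d\}$, and this partition is multiscale and Lipschitz.
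\end{theorem}

\begin{theorem}\label{t:every}
Every minimal translation of $\TT^{d-1}$ has a bounded natural partition with $d$ atoms that is multiscale and Lipschitz. The associated shift is a natural coding; it is balanced for words and has purely discrete spectrum.
\end{theorem}

\begin{remark}\label{r:simplex}
Reduce $\alpha$ to $(0,1)^m$, sort its coordinates and take consecutive differences. This automorphism of $\TT^m$ maps $\alpha$ to a vector $\bu'$ with $\bu\in\Delta$, as in \cite[Remark~3.4]{BST}. Thus Theorem~\ref{t:sadic} covers almost every translation, and it suffices to prove Theorem~\ref{t:every} for $\alpha=\bu'$.

The conclusion of Theorem~\ref{t:sadic} is that of \cite[Theorem~3.1]{BST} with the multiscale and Lipschitz properties added, and it holds in every dimension without hypotheses. However, our substitutions do not come from a prescribed continued fraction algorithm, and we obtain no linear bound on the factor complexity.
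\end{remark}

\subsection{Optimality}

\begin{theorem}\label{t:sharp}
Let $d\ge3$. Consider a multiscale natural partition, with any number of atoms, for a minimal translation of $\TT^{d-1}$. Let $P$ be an atom or, more generally, the closure of a nonempty cylinder. Then
\begin{enumerate}[\upshape(i)]
\item $\partial P$ is not contained in a countable union of $C^1$ hypersurfaces;
\item $P$ is not a Lipschitz domain.
\end{enumerate}
\end{theorem}

Assertion (i) is very close to failing. Indeed, a Lipschitz graph is contained in a countable union of $C^1$ hypersurfaces up to an $\cH^{m-1}$-null set, and this applies to the boundaries in Theorem~\ref{t:every}.

\begin{corollary}\label{c:conj}
Conjecture~3.9 of \cite{BST} holds: for $d\ge3$, no atom of a multiscale natural partition has piecewise smooth boundary. Moreover, the images of the atoms in $\TT^{d-1}$ cannot all have piecewise smooth boundaries.
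\end{corollary}

\section{Preparations for the proofs of the main theorems}\label{s:prep}

\subsection{Cones and strands}
A \emph{cone} is a closed convex cone in $V$ that has nonempty interior and contains no line. It is \emph{simplicial} if it is generated by $m$ vectors. We write $K'\Subset K$ if $K'\setminus\{0\}\subset\inte K$. If moreover $K$ is simplicial, shrinking $K$ slightly gives simplicial cones between $K'$ and~$K$. We write $x\le_Kx'$ if $x'-x\in K$. A set $A$ is \emph{$K$-convex} if $x\le_Kx'\le_Kx''$ and $x,x''\in A$ imply $x'\in A$.

\begin{lemma}\label{l:lens}
A bounded $K$-convex set has null boundary. A natural partition is Lipschitz if its atoms are the closures of the interiors of bounded $K$-convex sets, for a common cone~$K$.
\end{lemma}

\begin{proof}
Choose a unit vector $v$ and $L>0$ such that $K$ contains the closed ball of radius $1/L$ around~$v$. For a nonempty bounded $K$-convex set $A$ and $y\in v^\perp$, put
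\[
f(y)=\inf\{s:y+sv\in A+K\},\qquad g(y)=\sup\{s:y+sv\in A-K\}.
\]
These functions are finite. They are $L$-Lipschitz because $y'-y+L|y'-y|v\in K$. Since $A=(A+K)\cap(A-K)$, we have $\{f<s<g\}\subset A\subset\{f\le s\le g\}$. Hence $\partial A$ is null, and both $A$ and $\overline{\inte A}$ have interior $\{f<s<g\}$. Sets of the latter form are stable under translations and finite intersections.
\end{proof}

We work in $V\times\RR$ and call the last coordinate \emph{time}. For $\gamma\in\Gamma$, put $\hat\gamma=(\gamma,h(\gamma))$. These points form a lattice $\Lambda$ of covolume one. The vertical flow on $(V\times\RR)/\Lambda$ is minimal, being a suspension of~$R_{-\alpha}$.

A \emph{strand} is a Lipschitz map $c:\RR\to V$, which we identify with its graph in $V\times\RR$. Its \emph{slope} is its Lipschitz constant, and $\cC_\delta$ is the set of strands of slope at most~$\delta$. A point $x\in V$ is regarded as a constant strand. We write $\gamma\cdot c$ for the translate of $c$ by $\hat\gamma$, and $c\le_Kc'$ if $c(t)\le_Kc'(t)$ for all~$t$. A map $\Psi$ on strands is \emph{equivariant} if $\Psi(\gamma\cdot c)=\gamma\cdot\Psi(c)$. It is \emph{$(K',K)$-monotone} if $c\le_{K'}c'$ implies $\Psi(c)\le_K\Psi(c')$.

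\begin{lemma}\label{l:hit}
For $K'\Subset K$, there is $\eps_0\in(0,1/4)$ with the following property. Let $G=(G_0,G_1):V\to V\times\RR$ satisfy $\Lip(G_0-\mathrm{id})\le\eps_0$ and $\delta\Lip(G_1)\le\eps_0$. Then for each $c\in\cC_\delta$ there is exactly one point $x(G,c)\in V$ that $G$ maps into $c$. If $c,c'\in\cC_\delta$ and $c\le_{K'}c'$, then $x(G,c)\le_Kx(G,c')$.
\end{lemma}

\begin{proof}
The point $x=x(G,c)$ is the fixed point of the contraction $x\mapsto x-G_0(x)+c(G_1(x))$. Put $x'=x(G,c')$ and $k=(c'-c)(G_1(x'))\in K'$. Then $x'-x=k+r$ with $|r|\le2\eps_0|x'-x|$. Hence $|r|\le4\eps_0|k|$, and $k+r\in K$ if $\eps_0$ is small.
\end{proof}

\subsection{Cutting sequences}
Let $B$ be a basis of $V\times\RR$, with vectors $\hat w_j=(w_j,h_j)$ and dual forms $\varphi_j$, $1\le j\le d$. We call $B$ \emph{positive} if $h_j>0$ and $\tau_j=\varphi_j(0,1)>0$ for all~$j$. In this case we write
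\[
\varphi_j(x,t)=\tau_j(\psi_j(x)+t),\qquad q_j=w_j/h_j.
\]
A positive basis is \emph{$K$-ordered} if $\psi_j-\psi_i>0$ on $K\setminus\{0\}$ for all $i<j$.

Let $B$ be a $K$-ordered basis of $\Lambda$, and let $c$ have sufficiently small slope. Each $\varphi_j$ then increases along $c$ from $-\infty$ to $+\infty$. For $a\in\ZZ$, the \emph{event} $(j,a)$ occurs at the time when $\varphi_j=a$. We order events by time, and simultaneous events by decreasing~$j$.

After each event, consider the point $\sum_ja_j\hat w_j$, where $(j,a_j)$ is the latest event with letter~$j$. These points form the \emph{$B$-path} of $c$, in which an event with letter $j$ is a step by~$\hat w_j$. The broken line through this path is a strand $B(c)$. It depends equivariantly on $c$ and has slope $\max_j|q_j|$. The \emph{$B$-word} of $c$ lists the letters of the events in the order of \emph{decreasing} time. For each vertex $\hat\gamma$ of the path, $c$ meets $\hat\gamma+\sum_j[0,1]\hat w_j$. Therefore
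\begin{equation}\label{e:dist}
\|B(c)-c\|_\infty\le2\sum_j|w_j|+\delta\sum_jh_j\qquad(c\in\cC_\delta).
\end{equation}

\begin{lemma}\label{l:order}
Let $B$ be a $K$-ordered basis of $\Lambda$. For strands of sufficiently small slope, the following hold.
\begin{enumerate}[\upshape(i)]
\item Let $c\le_Kc'\le_Kc''$. If the paths of $c$ and $c''$ arrive at a given point by a step $\hat w_i$, then so does the path of~$c'$.
\item If $K^+$ is a cone containing $q_j-q_i$ for all $i<j$, then $c\mapsto B(c)$ is $(K,K^+)$-monotone.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i<j$. The event $(j,b)$ precedes $(i,a)$ if and only if $\varphi_j\ge b$ at the point where the strand meets $\{\varphi_i=a\}$. On this hyperplane, $\varphi_j$ equals $\tau_j(\psi_j-\psi_i)(x)$ plus a constant. The basis is also ordered for a slightly larger cone, so Lemma~\ref{l:hit} gives:
\begin{equation}\label{e:inv}
\text{if $c\le_Kc'$, $i<j$, and $(j,b)$ precedes $(i,a)$ for $c$, then it does so for $c'$.}
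\end{equation}
The path arrives at $\sum_ja_j\hat w_j$ by a step $\hat w_i$ if and only if $(i,a_i)$ lies between $(j,a_j)$ and $(j,a_j+1)$ for all $j\ne i$. Hence (i) follows from \eqref{e:inv}.

For (ii), let $c\le_Kc'$ and fix a time~$t$. Keep only the events $(j,a)$ with $|a|\le A$. For large $A$, the two resulting finite broken lines have the same starting point and agree at time $t$ with $B(c)$ and $B(c')$, respectively. We can pass from the first ordering of these events to the second by adjacent transpositions, swapping only pairs on which the two orderings differ. By \eqref{e:inv}, each swap replaces steps $\hat w_i,\hat w_j$ by $\hat w_j,\hat w_i$ with $i<j$. At each time, this moves the broken line by a nonnegative multiple of $q_j-q_i$.
\end{proof}

\subsection{Natural partitions}

\begin{lemma}\label{l:natural}
\begin{enumerate}[\upshape(i)]
\item The shift associated with a bounded natural partition is a natural coding.
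\item A multiscale natural partition is bounded, and every finite intersection of $\Gamma$-translates of its atoms is a bounded remainder set.
\end{enumerate}
\end{lemma}

\begin{proof}
An interior point of $F$ has no other representative modulo $\ZZ^m$ in~$F$. Hence a subset of $F$ that is dense modulo $\ZZ^m$ is dense in~$F$.

(i) The intersection of the sets $\overline{U_{i_0\cdots i_n}}$ is nonempty by compactness. Let $x,x'$ belong to it. The points $y_n=x+t_{i_0}+\dots+t_{i_{n-1}}$ are dense in $F$, and $y_n+x'-x\in F$. So $F+x'-x\subset F$, which forces $x=x'$.

(ii) For almost every $x$, the vector $\tilde R^n(x)-x=\sum_iS_n\chi_{F_i}(x)\,t_i$ stays at bounded distance from $n\sum_i\lambda(F_i)t_i$. By Poincar\'e recurrence, $\sum_i\lambda(F_i)t_i=0$. Thus almost every orbit is bounded and dense in $F$, so $F$ is bounded.

After a translation, a finite intersection has the form $F_i\cap\bigcap_k(F_{j_k}-\gamma_k)$ with $h(\gamma_k)\ge0$. For almost every $x\in F$, we have $x+\gamma_k\in F$ if and only if $x+\gamma_k=\tilde R^{h(\gamma_k)}(x)$. Membership in the intersection thus depends on finitely many letters of the itinerary of~$x$. So, up to a null set, the intersection is a finite disjoint union of cylinders.
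\end{proof}

We now describe the limiting procedure common to both constructions. Let $\alpha=\bu'$ with $\bu\in\Delta$. Put $t_i=\alpha-e_i$ for $i\le m$ and $t_d=\alpha$. Then $B_0=(\hat t_1,\dots,\hat t_d)$ is a positive basis of $\Lambda$, since $\sum_iu_i\hat t_i=(0,1)$. Its forms $\psi_j$ are affinely independent, so $B_0$ is $K_0$-ordered for some simplicial cone~$K_0$. We fix simplicial cones $K_0\Supset K_1\Supset K_2\Supset\cdots$ that all contain a cone~$K_\infty$. We also fix a nonprincipal ultrafilter $\cU$ on $\NN$, which spares us a discussion of convergence.

Call a sequence of maps $\Psi_n:\cC_{\delta_n}\to\cC_{\delta_{n-1}}$, $n\ge1$, \emph{admissible} if Lemma~\ref{l:order} applies to $B_0$ and $K_0$ on $\cC_{\delta_0}$, and each $\Psi_n$ is equivariant and $(K_n,K_{n-1})$-monotone with $\|\Psi_n(c)-c\|_\infty\le2^{-n}$. For $x\in V$ and $N>n$, put
\[
c_x^{n,N}=\Psi_{n+1}\circ\dots\circ\Psi_N(x),\qquad\text{so that}\quad\|c_x^{n,N}-x\|_\infty\le1.
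\]
Let $I_{i,\gamma}(c)=1$ if the $B_0$-path of $c$ arrives at $\hat\gamma$ by a step $\hat t_i$, and $I_{i,\gamma}(c)=0$ otherwise. Define
\[
E_i=\big\{x\in V:\textstyle\lim_{N\to\cU}I_{i,0}(c_x^{0,N})=1\big\},\qquad F_i=\overline{\inte E_i}.
\]

\begin{proposition}\label{p:limit}
For an admissible sequence, the sets $E_i$ are bounded and $K_\infty$-convex, and $\{F_1,\dots,F_d\}$ is a Lipschitz natural partition with vectors $t_i$ and $\lambda(F_i)=u_i$. Each word with nonempty cylinder is a factor of the $B_0$-word of $c_x^{0,N}$ for some $x$ and for arbitrarily large~$N$.
\end{proposition}

\begin{proof}
By equivariance,
\begin{equation}\label{e:transl}
\one_{E_i+\gamma}(x)=\lim_{N\to\cU}I_{i,\gamma}(c_x^{0,N}).
\end{equation}
If $I_{i,\gamma}(c_x^{0,N})=1$, then $|x-\gamma|$ is bounded by a constant. So $E_i$ is bounded, and for given $x$ and $h(\gamma)$ only finitely many $\gamma$ are relevant.

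A $B_0$-path has exactly one vertex of height zero. Hence the sets $E_i+z$, $z\in\ZZ^m$, partition~$V$. A path arrives at $0$ if and only if it leaves~$0$. Hence the sets $E_i$ and the sets $E_i+t_i$ form two partitions of the same set~$E$.

If $x\le_{K_\infty}x'$, then $c_x^{0,N}\le_{K_0}c_{x'}^{0,N}$. So $E_i$ is $K_\infty$-convex by Lemma~\ref{l:order}(i), and it differs from $F_i$ by a null set by Lemma~\ref{l:lens}. We get $\lambda(E)=1$. Integrating $x$ over the two partitions of $E$ gives $\sum_i\lambda(E_i)t_i=0$, whence $\lambda(E_i)=u_i$.

The closed set $F+\ZZ^m$ has full measure, so it equals~$V$. The open set $\inte E_i+t_i$ lies in the closed set $F$ up to a null set, so $F_i+t_i\subset F$. Thus the $F_i$ form a natural partition, which is Lipschitz by Lemma~\ref{l:lens}.

Finally, let $x\in U_{i_0\cdots i_n}$. Since $\inte F_i\subset E_i$, \eqref{e:transl} shows that for $\cU$-almost all $N$ the path of $c_x^{0,N}$ arrives at $-\hat t_{i_0}-\dots-\hat t_{i_{k-1}}$ by the step $\hat t_{i_k}$, for all $k\le n$.
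\end{proof}

\subsection{Two obstructions to bounded remainder}
We use standard facts on functions of bounded variation and on rectifiable sets; see \cite[Chapters~2 and~3]{AFP}. If $A$ is bounded and $\cH^{m-1}(\partial A)<\infty$, then $A$ has finite perimeter. We denote its reduced boundary by $\partial^*A$ and its inner unit normal by~$\nu_A$. For polytopes, the next lemma is covered by the Hadwiger invariants of \cite[Section~5]{GL}.

\begin{lemma}\label{l:obstruction}
Let $A$ be a bounded set with $\cH^{m-1}(\partial A)<\infty$, and suppose that $A$ is a bounded remainder set.
\begin{enumerate}[\upshape(i)]
\item For each odd continuous function $\omega$ on the unit sphere, $\int_{\partial^*A}\omega(\nu_A)\,d\cH^{m-1}=0$.
\item If $A$ is a parallelepiped, each vertex is congruent modulo $\Gamma$ to another vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega\subset\TT^m$ be the set of points whose orbit avoids the image of~$\partial A$. It has full measure, and each $S_n\chi_A$ is locally constant at its points. Hence $g=\sup_{n\ge0}(S_n\chi_A-n\lambda(A))$ is bounded and lower semicontinuous on~$\Omega$. We have $g(x)\ge\chi_A(x)-\lambda(A)+g(x+\alpha)$, and integration shows that equality holds almost everywhere.

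Choose a nonempty open set $U$ with $g>\sup_\Omega g-\frac12$ on $U\cap\Omega$. For almost every $x\in U\cap(U-n\alpha)$, the integer $S_n\chi_A(x)=n\lambda(A)+g(x)-g(x+n\alpha)$ lies at distance less than $\frac12$ from $n\lambda(A)$. Consequently:
\begin{equation}\label{e:key}
\text{if $x+a\alpha,\ x+b\alpha\in U$, then $\sum_{a\le n<b}\chi_A(\,\cdot+n\alpha)$ is a.e.\ constant near $x$.}
\end{equation}
By minimality, there is $R$ such that any $R$ consecutive points of an orbit meet~$U$.

(i) For an integer-valued function $f$ of bounded variation on $\TT^m$, let
\[
J(f)=\int(f^+-f^-)\,\omega(\nu_f)\,d\cH^{m-1},
\]
where the integral is over the jump set. As $\omega$ is odd, this does not depend on the orientation $\nu_f$. Two rectifiable sets have the same tangent plane almost everywhere on their intersection, so $J$ is additive. It is also translation invariant, and $|J(f)|\le\|\omega\|_\infty|Df|(\TT^m)$.

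Let $N>2R$. By \eqref{e:key}, near any point $S_N\chi_A$ equals a constant plus some of its first $R$ and last $R$ terms. So its total variation is at most $2R\,|D\chi_A|(\TT^m)$. Thus $NJ(\chi_A)=J(S_N\chi_A)$ is bounded in $N$, and $J(\chi_A)=0$. By additivity, $J(\chi_A)$ is the integral in~(i).

(ii) Use the edges of $A$ as coordinate axes, and let $x$ be a vertex that is congruent to no other vertex. Apply \eqref{e:key} with $a\le0<b$. The sum is a locally finite sum of functions $\one_A(\,\cdot+\gamma)$, one of which has $\gamma=0$. For each of them, form the alternating sum of its values on the $2^m$ orthants at~$x$. This gives $\pm1$ for $\gamma=0$. It gives $0$ for $\gamma\ne0$, because the function is then independent of some coordinate near~$x$. But the alternating sum of a constant vanishes, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:sadic}}
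Call a basis \emph{$(K',K)$-adapted} if it is $K'$-ordered and $q_j-q_i\in\inte K$ for all $i<j$.

\begin{lemma}\label{l:adapted}
For almost every $\alpha$ the following holds. Whenever $K'\Subset K$ and $K$ is simplicial, $\Lambda$ has $(K',K)$-adapted bases with $\max_j|w_j|$ arbitrarily small and $\min_jh_j$ arbitrarily large.
\end{lemma}

\begin{proof}
We first construct an adapted basis of $V\times\RR$. Choose coordinates on $V$ such that the positive orthant $O$ satisfies $K'\Subset O\Subset K$. For large $R$, put $\tau_j=\kappa R^{-2j}$, with $\kappa$ chosen so that $\sum_j\tau_j=1$. Define linear forms $\psi_1,\dots,\psi_d$ by
\[
\psi_{a+1}(x)-\psi_a(x)=R^ax_a\quad(1\le a\le m),\qquad\sum_j\tau_j\psi_j=0.
\]
The forms $\varphi_j=\tau_j(\psi_j+t)$ are independent and add up to $t$. So their dual basis consists of vectors $(q_j,1)$, and it is $K'$-ordered. The equations $\varphi_i(q_j,1)=\delta_{ij}$ give $\kappa q_j=R^{j+1}e_{j-1}-R^je_j$, where $e_0=e_d=0$. Therefore
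\[
\kappa R^{-a-2}(q_{a+1}-q_a)=e_a+O(1/R),
\]
which lies in $\inte K$ for large~$R$. So the basis is adapted.

Being adapted is an open condition, invariant under all maps $(x,t)\mapsto(rx,r't)$ with $r,r'>0$. In particular, we may assume that our basis has covolume one.

Put $g_s(x,t)=(e^sx,e^{-ms}t)$. For almost every $\alpha$, the orbit $(g_s\Lambda)_{s\ge0}$ accumulates at every lattice of covolume one. This is a standard consequence of Moore's ergodicity theorem \cite{Moore}. Indeed, the property holds for almost every lattice and is preserved by the subgroup that $g_s$ does not expand, while $\alpha$ parametrizes the complementary expanding subgroup. For such $\alpha$ and arbitrarily large $s$, the lattice $g_s\Lambda$ has a basis close to the one above. Its image under $g_{-s}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sadic}]
Let $\alpha=\bu'$ be as in Lemma~\ref{l:adapted}, with $R_\alpha$ minimal. We construct $K_n$-ordered bases $B_n$ of $\Lambda$ and numbers $\delta_n\in(0,1]$ such that Lemma~\ref{l:order} applies to $B_n$ on~$\cC_{\delta_n}$. Suppose that $B_{n-1}$ and $\delta_{n-1}$ are given. In this paragraph and the next, events refer to~$B_{n-1}$.

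Choose $o\in V\times\RR$ with $|o|\le2^{-n-2}$ such that the vertical line through $o$ has no simultaneous events and no event at~$o$. On this line, let $a$ be the letter of the last event below $o$, and $b$ the letter of the first event above~$o$. Since the vertical flow is minimal, $ba$ is also a factor of the word of the half-line above~$o$.

Take a $(K_n,K_{n-1})$-adapted basis $B_n=(\hat w_j)$ of $\Lambda$, and let $\sigma_{n-1}(j)$ be the word of the segment from $o$ to $o+\hat w_j$. By Lemma~\ref{l:adapted}, we can make these segments as long and as nearly vertical as we like. So we may assume that they have slope at most $\delta_{n-1}$, and that each $\sigma_{n-1}(j)$ begins with $a$, ends with $b$, and contains $ba$ and every letter. The incidence matrix of $\sigma_{n-1}$ expresses $B_n$ in terms of $B_{n-1}$. Thus $\sigma_{n-1}$ is positive, proper and unimodular.

Let $\Psi_n(c)$ be the translate of $B_n(c)$ by~$o$. If the $w_j$ and then $\delta_n$ are small enough, Lemma~\ref{l:order}(ii) and \eqref{e:dist} show that $(\Psi_n)$ is admissible. By construction, the $B_{n-1}$-word of $\Psi_n(c)$ is the image of the $B_n$-word of $c$ under~$\sigma_{n-1}$.

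Let $\{F_i\}$ be the partition of Proposition~\ref{p:limit}. Its shift $X$ is a natural coding by Lemma~\ref{l:natural}(i). Let $w$ be a word of $X$, and choose $n$ with $|\sigma_{[0,n)}(i)|\ge|w|$ for all~$i$. By Proposition~\ref{p:limit}, $w$ occurs in the image of a bi-infinite word under $\sigma_{[0,n)}\circ\sigma_n$. Each factor of length two in an image under $\sigma_n$ occurs in some $\sigma_n(j)$, because the word formed at the junctions does. So $w$ occurs in some $\sigma_{[0,n+1)}(j)$. Hence $X\subset X_{\bsigma}$, and $X=X_{\bsigma}$ by minimality.

Theorem~\ref{t:BST} now gives all assertions except the Lipschitz property. It also shows that the sets $-\cR'_{\bsigma}(i)$ are the images of the $F_i$ under one affine map, which is invertible because $F_i$ has interior points. The images of the $E_i$ are convex for the image of $K_\infty$, so Lemma~\ref{l:lens} applies.
\end{proof}

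\subsection{Proof of Theorem~\ref{t:every}}
For general $\alpha$, we do not know that adapted bases exist. We replace the $d$ families of hyperplanes by $2d$ families, and the faces of cubes by the following objects.

A \emph{floor} is a set $T=\hat\gamma+\sum_{i=1}^m[0,1)\hat w_i$, where $\gamma,w_i\in\Gamma$ and $w_1,\dots,w_m$ are linearly independent in~$V$. It is the graph of an affine function $H_T$ over its projection $\pi T\subset V$. We put $I_T(c)=1$ if $c$ meets $T$, and $I_T(c)=0$ otherwise. The rule for simultaneous events gives $I_{i,\gamma}=I_T$ for the floor
\begin{equation}\label{e:floor0}
T=\hat\gamma+\sum_{j<i}(0,1]\hat t_j+\sum_{j>i}[0,1)\hat t_j.
\end{equation}
The next lemma is a version for strands of \cite[Theorem~1]{GL}.

\begin{lemma}\label{l:count}
For each floor $T$ there are $\delta_T,a_T,C_T>0$ such that, for all $M\ge1$ and all $c\in\cC_{\delta_T}$ at distance at most $1$ from a constant strand,
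\[
\Big|\sum_{0\le h(\gamma)<M}I_T(\gamma\cdot c)-a_TM\Big|\le C_T.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be the linear form that vanishes on the $\hat w_i$ and satisfies $\varphi(\Lambda)=\ZZ$ and $\tau=\varphi(0,1)>0$. Let $D$ be the index in $\Lambda\cap\ker\varphi$ of the group generated by the $\hat w_i$. The sets $T-\hat\gamma$ lie in the hyperplanes $\{\varphi=n\}$, $n\in\ZZ$, and cover each of them exactly $D$ times.

If its slope is small, $c$ meets $\{\varphi=n\}$ once, at a time $s_n=s_0+n/\tau+O(1)$. If $T-\hat\gamma$ contains this intersection point, then $h(\gamma)=-s_n+O(1)$. So the sum equals $D\tau M+O(1)$.
\end{proof}

The main step is to round strands monotonically to paths in a periodic graph.

\begin{lemma}\label{l:round}
Let $K'\Subset K$ with $K$ simplicial, and let $\eps>0$. There are $\delta'>0$, a $\Lambda$-invariant family $\cE$ of bounded half-open segments with finitely many orbits, and floors $T_e$, $e\in\cE$, with $T_{e+\hat\gamma}=T_e+\hat\gamma$, such that the following holds. For each $c\in\cC_{\delta'}$, the segments $e$ with $I_{T_e}(c)=1$ form a partition of a strand $\rho(c)\in\cC_\eps$. The map $\rho$ is equivariant and $(K',K)$-monotone, and $\|\rho(c)-c\|_\infty\le\eps$.
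\end{lemma}

\begin{proof}
Choose cones $K'\Subset K''\Subset O\Subset K$ with $O$ simplicial. Use coordinates on $V$ in which $O$ is the positive orthant, and the corresponding scalar product; the change of norm only affects~$\eps$. Put $k=2d$.

\smallskip\noindent\emph{Step 1: Choice of linear forms.}
We look for forms $\varphi_j(y,t)=\langle\xi_j,y\rangle+\tau_jt$ and weights $a_j>0$, $1\le j\le k$, with the following properties, where $Q=\sum_ja_j\xi_j\xi_j^{\mathsf T}$.
\begin{enumerate}[(a)]
\item Any $m$ of the $\xi_j$ are independent, and so are any $d$ of the $\varphi_j$. The common kernel of any $m$ of the $\varphi_j$ is a line of slope less than~$\eps$.
\item $\sum_ja_j\tau_j\xi_j=0$.
\item The line orthogonal to any $m-1$ of the $\xi_j$ contains a vector $n\in\inte K$ such that $\langle Qn,v\rangle>0$ for all $v\in K''\setminus\{0\}$.
\item The $\varphi_j$ generate the dual lattice $\Lambda^*$, and the vectors $p_j=a_jQ^{-1}\xi_j$ satisfy $\sum_j|p_j|\le\eps/3$.
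\end{enumerate}

Take rationally independent numbers $\omega_{ji}$, $j\le k$, $i\le m$, such that $\omega_{jj}$ is the largest entry of its row for $j\le m$. Let $\xi_j$ be the unit vector in the direction $(R^{\omega_{j1}},\dots,R^{\omega_{jm}})$. Put $a_j=1$ for $j\le m$ and $a_j=1/R$ for $j>m$. As $R\to\infty$, we have $\xi_j\to e_j$ for $j\le m$, so $Q$ tends to the identity.

Each minor of $(R^{\omega_{ji}})$ is a signed sum of distinct powers of $R$, and is therefore asymptotic to its leading term. Minors with the same rows and different columns have different leading exponents. Hence, for large $R$, any $m$ of the $\xi_j$ are independent, and the line orthogonal to any $m-1$ of them is close to a coordinate axis. This gives (c). Fix such an~$R$.

Next put $\tau_j=s$ for $j>m$ and determine $\tau_1,\dots,\tau_m$ from (b). For small $s>0$, the slope condition in (a) holds. The vectors $\tau_j\xi_j$ span $V$, so after any small perturbation of the forms we can restore (b) by a small change of the weights. The other conditions obtained so far are open. We may thus also arrange that any $d$ of the forms are independent.

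Replacing $(\varphi_j,a_j)$ by $(r\varphi_j,r^{-2}a_j)$ with $r>0$ preserves $Q$ and (a)--(c). So there are nonempty open conical sets $\Omega_1,\dots,\Omega_k$ such that any forms $\varphi_j\in\Omega_j$ satisfy (a)--(c) for suitable weights, with $|p_j|=O(1/|\varphi_j|)$.

Choose long forms $\varphi_j\in\Omega_j\cap\Lambda^*$ for $j\le d$. They generate a subgroup of finite index in~$\Lambda^*$. Each $\Omega_j$ contains arbitrarily long elements of every coset of this subgroup. So we can choose the other $d$ forms long and congruent to a basis of~$\Lambda^*$. This gives (d).

Put $\Phi=(\varphi_1,\dots,\varphi_k)$, and define $P:\RR^k\to V$ by $Pe_j=p_j$. By (b),
\begin{equation}\label{e:PPhi}
P\Phi(y,t)=y.
\end{equation}

\smallskip\noindent\emph{Step 2: The multigrid and its dual tilings.}
Consider the hyperplanes $\varphi_j+\kappa_j\in\ZZ$, where $\kappa\in(0,1)^k$ is chosen so that no point lies on $d+1$ of them. A \emph{node} is a point on $d$ hyperplanes. The lines in which $m$ hyperplanes meet are cut by the nodes into bounded segments. Let $\cE$ be the family of these segments, each containing its lower endpoint but not its upper one. There are finitely many nodes and segments modulo $\Lambda$, so the times of the nodes form a locally finite set. A segment is \emph{alive at time $t$} if it contains a point with time~$t$.

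With a point $(y,t)$ we associate the cube
\[
C(y,t)=\prod_{j=1}^k\big[\lceil\varphi_j(y,t)+\kappa_j\rceil-1,\ \lfloor\varphi_j(y,t)+\kappa_j\rfloor\big]\subset\RR^k.
\]
Its dimension is the number of hyperplanes through $(y,t)$, and its points are within distance $1$ of $\Phi(y,t)$ in each coordinate. On the relative interior of $e\in\cE$ it is a fixed $m$-dimensional cube $C_e$, on which $P$ is injective.

Fix $t$, and call $y$ a \emph{vertex} if $(y,t)$ lies on at least $m$ hyperplanes. The function
\[
f_t(y)=\sum_ja_j\int_0^{\varphi_j(y,t)+\kappa_j}\lfloor r\rfloor\,dr
\]
is convex, piecewise affine and superlinear, and its subdifferential at $y$ is $QPC(y,t)$. By Legendre duality, the polytopes $Z(y,t)=PC(y,t)$, with $y$ a vertex, tile $V$ face to face. Two tiles $Z(y,t)$ and $Z(y',t)$ share a facet exactly when $[y,y']$ is an edge of the arrangement at time~$t$. The vector $Q(y'-y)$ is then normal to the facet and points into $Z(y',t)$.

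Such an edge lies in $m-1$ hyperplanes. By (c), every $v\in K''\setminus\{0\}$ is therefore transversal to all facets, and crossing a facet in direction $v$ changes the vertex by an element of~$K$. Fix $v_0\in\inte K'$, and let $Y_t(x)$ be the vertex whose tile contains $x+sv_0$ for all small $s>0$. Then
\begin{equation}\label{e:Y}
x\le_{K''}x'\ \Longrightarrow\ Y_t(x)\le_KY_t(x'),\qquad\text{and}\qquad|Y_t(x)-x|\le\eps/3.
\end{equation}
For the implication, translate $[x,x']$ by a generic vector close to $sv_0$, so that it avoids the faces of codimension two. The inequality follows from \eqref{e:PPhi} and (d).

We next lift the tilings to $\RR^k$. We claim that
\begin{equation}\label{e:inj}
y\ne y',\quad z\in C(y,t),\quad z'\in C(y',t),\quad Pz=Pz'\qquad\Longrightarrow\qquad z=z'.
\end{equation}
Indeed, $0=\langle QP(z-z'),y-y'\rangle=\sum_ja_j(z_j-z_j')\langle\xi_j,y-y'\rangle$, and all terms are nonnegative. So $z_j=z_j'$ unless $\langle\xi_j,y-y'\rangle=0$. At most $m-1$ indices remain, and the corresponding $p_j$ are independent. This proves the claim.

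If $t$ is not the time of a node, \eqref{e:inj} shows that the inverses of $P$ on the cubes $C_e$, with $e$ alive at time $t$, fit together to a continuous map $\zeta_t:V\to\RR^k$. It is piecewise affine with finitely many possible linear parts, hence Lipschitz uniformly in~$t$. It does not change between consecutive node times.

At a node time $t$, let $\zeta_t$ and $\zeta_{t-}$ be the maps for slightly later and slightly earlier times. Each segment alive at such a time has a point $(y,t)$ in its closure, and then $C_e\subset C(y,t)$. So both of the associated tilings refine the tiling at time~$t$. A point outside the interiors of the tiles of nodes lies either in two tiles or in a tile on whose cube $P$ is injective. By \eqref{e:inj}, we conclude:
\begin{equation}\label{e:flip}
\text{$\zeta_{t-}=\zeta_t$ outside the interiors of the tiles $Z(y,t)$ for which $(y,t)$ is a node.}
\end{equation}

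\smallskip\noindent\emph{Step 3: The floors.}
By (d), $\Phi(\Lambda)$ is a direct summand of~$\ZZ^k$. Define a homomorphism $W:\ZZ^k\to\Lambda$ as follows. On $\Phi(\Lambda)$, it is the inverse of $\Phi$. On a basis of a complement, it sends $z$ to $\hat\gamma$, where $\gamma\in\Gamma$ is close to~$Pz$. Extend it linearly to $W=(W_0,W_1):\RR^k\to V\times\RR$. Then $W\Phi=\mathrm{id}$, and by \eqref{e:PPhi} and the density of $\Gamma$ we can make $W_0-P$ as small as we like.

Put $G^t=W\zeta_t$, so that $G^t_0=\mathrm{id}+(W_0-P)\zeta_t$. The point $\zeta_t(x)$ is at bounded distance from $\Phi(Y_t(x),t)$, and $(W_0-P)\Phi=0$. So we can choose $W$ such that, for all $t$,
\[
\Lip(G_0^t-\mathrm{id})\le\eps_0,\qquad\|G_0^t-\mathrm{id}\|_\infty\le\eps/3,
\]
where $\eps_0$ is the constant of Lemma~\ref{l:hit} for $K'\Subset K''$. For this $W$, there is a constant $C_1$ with $\Lip(G^t_1)\le C_1$ and $\|G_1^t-t\|_\infty\le C_1$ for all~$t$. Take $\delta'$ with $\delta'C_1\le\min(\eps_0,\eps/3)$.

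Let $C_e^+$ be the half-open cube consisting of those $z\in C_e$ for which $Pz+sv_0\in PC_e$ for all small $s>0$, and put $T_e=W(C_e^+)$. This is a floor because $G_0^t$ is injective. Since $C_{e+\hat\gamma}=C_e+\Phi(\hat\gamma)$, we have $T_{e+\hat\gamma}=T_e+\hat\gamma$.

\smallskip\noindent\emph{Step 4: The rounded strand.}
Let $c\in\cC_{\delta'}$, and put $x_t=x(G^t,c)$ as in Lemma~\ref{l:hit}. The sets $PC_e^+$, with $e$ alive at time $t$, partition $V$, and $T_e=G^t(PC_e^+)$. So exactly one segment alive at time $t$ satisfies $I_{T_e}(c)=1$, and its point at time $t$ is $(Y_t(x_t),t)$. The selected segments thus partition the graph of the function $\rho(c)(t)=Y_t(x_t)$.

We show that this function is continuous at a node time~$t$. For $s\in[0,1]$, apply Lemma~\ref{l:hit} to $W((1-s)\zeta_{t-}+s\zeta_t)$ and~$c$. This gives a point $x(s)$ that depends continuously on $s$, with $x(1)=x_t$. The left limit of $\rho(c)$ at $t$ is $Y_t(x(0))$. If some $x(s)$ lies outside the interiors of the tiles of nodes, then $x(s)$ is constant in $s$ by \eqref{e:flip} and uniqueness. Otherwise, by connectedness, all $x(s)$ lie in the interior of one tile. In both cases $Y_t(x(0))=Y_t(x(1))$.

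Hence $\rho(c)\in\cC_\eps$ by (a). Equivariance is clear, and monotonicity follows from Lemma~\ref{l:hit} and \eqref{e:Y}. Finally, $G_0^t(x_t)=c(G_1^t(x_t))$, so
\[
|\rho(c)(t)-c(t)|\le|Y_t(x_t)-x_t|+|x_t-G_0^t(x_t)|+\delta'C_1\le\eps.\qedhere
\]
\end{proof}

We now change time so that strands stand still near the boundaries of finitely many given floors. This turns intersections into sums, and it plays the role that properness has for substitutions.

\begin{proposition}\label{p:step}
Let $K'\Subset K$ with $K$ simplicial, and let $\delta,\eps>0$. Let $\cT$ be a $\Lambda$-invariant set of floors with finitely many orbits, and let $\cF\subset\cT$ be finite. Then there are $\delta'>0$, another $\Lambda$-invariant set $\cT'$ of floors with finitely many orbits, and an equivariant $(K',K)$-monotone map $\Psi:\cC_{\delta'}\to\cC_\delta$ with $\|\Psi(c)-c\|_\infty\le\eps$, such that each of the functions
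\[
I_T\circ\Psi\quad(T\in\cT),\qquad\prod_{T\in\cG}I_T\circ\Psi\quad(\emptyset\ne\cG\subset\cF)
\]
is a finite sum of functions $I_{T'}$ with $T'\in\cT'$.
\end{proposition}

\begin{proof}
Choose $N$ such that all floors in $\cF$ lie in $V\times[-N,N]$. Let $Z$ be the closed $\eta$-neighborhood of $\bigcup_{T\in\cF}\partial(\pi T)$, where $\eta>0$ is so small that $Z\times[-N,N]$ has measure less than one. The complement $\Omega$ of its image in $(V\times\RR)/\Lambda$ is open and nonempty.

By minimality, finitely many sets $\Omega-(0,s_i)$ cover this torus. Take a smooth partition of unity $(\beta_i)$ subordinate to this cover, and put
\[
\theta(x,t)=t-\sum_i\int_0^{s_i}\beta_i(x,t-s)\,ds.
\]
Then $\theta-t$ is smooth and $\Lambda$-periodic. Moreover, $\partial_t\theta(x,t)=\sum_i\beta_i(x,t-s_i)$ vanishes on $Z\times[-N,N]$.

Choose a simplicial cone $K^\flat$ with $K'\Subset K^\flat\Subset K$, and let $\eps_1>0$ be small. For $b\in\cC_{\eps_1}$, let $\Theta b(t)$ be the unique solution $x$ of $x=b(\theta(x,t))$. By Lemma~\ref{l:hit}, the map $\Theta$ is well defined and $(K^\flat,K)$-monotone, and it is clearly equivariant. The slope of $\Theta b$ is at most $2\eps_1\Lip(\theta)$, and $\|\Theta b-b\|_\infty\le\eps_1\|\theta-t\|_\infty$.

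Let $\rho$ be given by Lemma~\ref{l:round} for $K'\Subset K^\flat$ and $\eps_1$. Put $\Psi=\Theta\circ\rho$ and $\cT'=\{T_e:e\in\cE\}$. For small $\eps_1$, only the last assertion remains to be proved.

Let $T\in\cT$. The strand $\Theta b$ meets $T$ if and only if $b$ meets the set
\begin{equation}\label{e:S1}
\{(x,\theta(x,H_T(x))):x\in\pi T\}.
\end{equation}

Now let $T\in\cF$ and $x^*=\Theta b(0)$. We claim that, for small $\eps_1$, the strand $\Theta b$ meets $T$ if and only if $x^*\in\pi T$. If $x^*\in Z$, then $\theta(x^*,t)$ is constant on $[-N,N]$, so $\Theta b=x^*$ on this interval and the claim follows. If $x^*\notin Z$, then on $[-N,N]$ the strand stays in the ball of radius $\eta$ around~$x^*$. This ball is either disjoint from $\pi T$ or contained in it. In the first case $\Theta b$ misses $T$. In the second case it meets $T$, by the intermediate value theorem applied to $t-H_T(\Theta b(t))$. This proves the claim. Hence $\Theta b$ meets all $T\in\cG$ if and only if $b$ meets
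\begin{equation}\label{e:S2}
\Big\{(x,\theta(x,0)):x\in\bigcap_{T\in\cG}\pi T\Big\}.
\end{equation}

Each set $\cS$ in \eqref{e:S1} or \eqref{e:S2} is a bounded part of a Lipschitz graph over $V$, and the Lipschitz constants are bounded uniformly. For small $\eps_1$, the strand $b=\rho(c)$ therefore meets $\cS$ at most once. By Lemma~\ref{l:round}, the number of intersection points equals the finite sum $\sum_{e\cap\cS\ne\emptyset}I_{T_e}(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:every}]
Let $\alpha=\bu'$. Enumerate the floors \eqref{e:floor0} as $\cT_0=\{T_1,T_2,\dots\}$. We construct an admissible sequence $(\Psi_n)$ and $\Lambda$-invariant sets $\cT_n$ of floors, with finitely many orbits, such that each function $I_{T_j}\circ\Psi_1\circ\dots\circ\Psi_n$ is a finite sum of functions $I_T$ with $T\in\cT_n$. We always take $\delta_n$ so small that Lemma~\ref{l:count} applies on $\cC_{\delta_n}$ to all $T\in\cT_n$.

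Given the first $n$ maps, let $\cF_n\subset\cT_n$ be the finite set of floors that occur in these sums for $j\le n$. Proposition~\ref{p:step}, applied to $K_{n+1}\Subset K_n$, $\delta_n$, $2^{-n-1}$, $\cT_n$ and $\cF_n$, provides $\Psi_{n+1}$ and $\cT_{n+1}$. Expanding products shows in addition that, for every nonempty $J\subset\{1,\dots,n\}$,
\[
\prod_{j\in J}I_{T_j}\circ\Psi_1\circ\dots\circ\Psi_{n+1}
\]
is a finite sum of functions $I_T$ with $T\in\cT_{n+1}$.

Proposition~\ref{p:limit} yields a bounded Lipschitz natural partition. Up to a null set, a cylinder is a finite intersection $A$ of sets $E_i+\gamma$. By \eqref{e:transl}, there are $n$ and a finite list of floors $T\in\cT_n$ such that
\[
\one_A(x)=\lim_{N\to\cU}\sum_TI_T(c_x^{n,N})\qquad(x\in V).
\]
Since $c_{x+\gamma}^{n,N}=\gamma\cdot c_x^{n,N}$, we obtain
\[
S_M\chi_A(x)=\lim_{N\to\cU}\sum_T\ \sum_{0\le h(\gamma)<M}I_T(\gamma\cdot c_x^{n,N}).
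\]
Here the limit commutes with the sums because $\|c_x^{n,N}-x\|_\infty\le1$, so that only a fixed finite set of $\gamma$ can contribute. By Lemma~\ref{l:count}, the right-hand side differs from $M\sum_Ta_T$ by at most $\sum_TC_T$. Integration gives $\sum_Ta_T=\lambda(A)$. So the partition is multiscale, and its shift is a natural coding by Lemma~\ref{l:natural}(i).

For general $\alpha$, we apply Remark~\ref{r:simplex}. A linear automorphism maps the $E_i$ to sets that are convex for the image of $K_\infty$, so the Lipschitz property is preserved by Lemma~\ref{l:lens}.
\end{proof}

\subsection{Proofs of Theorem~\ref{t:sharp} and Corollary~\ref{c:conj}}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
By Lemma~\ref{l:natural}(ii), $P$ is compact. It is the closure of its interior and has null boundary. Let $\mathfrak B$ be the ring of sets generated by the translates $P+\gamma$, $\gamma\in\Gamma$. By Lemma~\ref{l:natural}(ii) and inclusion--exclusion, all members of $\mathfrak B$ are bounded remainder sets.

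Call $z\in\partial P$ \emph{regular} if near $z$ the set $P$ is the epigraph of a Lipschitz function $g$ in some direction, and $z$ lies over a Lebesgue point of~$\nabla g$. Then $g$ is differentiable at that point, $P$ has an inner unit normal $n(z)$, and
\begin{equation}\label{e:Leb}
\int_{\partial P\cap B(z,r)}|\nu_P-n(z)|\,d\cH^{m-1}=o(r^{m-1})\qquad(r\to0).
\end{equation}
Call $z$ \emph{flat} if $P$ coincides with a half-space near~$z$.

\smallskip\noindent\emph{Step 1: $\mathfrak B$ contains neighborhoods of $0$ of arbitrarily small diameter.}
Let $y\ne0$. Choose $-\gamma\in\Gamma\cap\inte P$ so that $\langle-\gamma,y\rangle>\max_{x\in P}\langle x,y\rangle-|y|^2$. Then $P+\gamma$ is a compact neighborhood of $0$ that does not contain~$y$. By compactness, a finite intersection of such translates lies in any prescribed ball around~$0$.

\smallskip\noindent\emph{Step 2: Small boxes.}
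Let $z_1,\dots,z_m$ be regular points with independent normals $n_1,\dots,n_m$. Use the coordinates $x_i=\langle n_i,x\rangle$, the dual basis $e_1,\dots,e_m$, and the norm $\|x\|=\max_i|x_i|$. There is $r>0$ such that, for $\|y\|\le2r$,
\[
y_i>\|y\|/4\ \Longrightarrow\ z_i+y\in P,\qquad y_i<-\|y\|/4\ \Longrightarrow\ z_i+y\notin P.
\]
Let $W\in\mathfrak B$ be a neighborhood of $0$ contained in $\{\|x\|\le r\}$. Let $\eps>0$ be so small that $W\supset\{\|x\|\le3\eps\}$. Choose $\gamma_i,\gamma_i'\in\Gamma$ such that $z_i+\gamma_i$ and $z_i+\gamma_i'$ are within $\eps/10$ of $-\eps e_i$ and $\eps e_i$, respectively. Put
\[
A_\eps=W\cap\bigcap_{i=1}^m\big((P+\gamma_i)\setminus(P+\gamma_i')\big)\in\mathfrak B.
\]
For $x\in A_\eps$, we get $|x_i|\le1.1\eps+(\|x\|+1.1\eps)/4$ for all $i$, hence $\|x\|<2\eps$. Conversely, $A_\eps$ contains $\{\|x\|\le\eps/4\}$. In particular, $\partial A_\eps$ does not meet~$\partial W$. It lies in the translates by $\gamma_i$ and $\gamma_i'$ of the part of $\partial P$ within distance $4\eps$ of~$z_i$, $1\le i\le m$.

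\smallskip\noindent\emph{Step 3: In the situation of Step~2, the normal at every regular point is parallel to some~$n_i$.}
Suppose that this fails at a regular point~$z_0$. Choose $\gamma_0\in\Gamma$ with $\|z_0+\gamma_0\|<\eps/10$, and put $A=A_\eps\cap(P+\gamma_0)\in\mathfrak B$. Its boundary lies in $2m+1$ Lipschitz graphs. Take an odd Lipschitz function $\omega$ on the sphere with $\omega(n(z_0))=1$ and $\omega(n_i)=0$ for $1\le i\le m$.

Almost everywhere on $\partial^*A$, the normal $\nu_A$ agrees up to sign with the normal of each graph through the point. On $\partial P+\gamma_0$ the sign is positive, because $A\subset P+\gamma_0$. By \eqref{e:Leb},
\[
\int_{\partial^*A}\omega(\nu_A)\,d\cH^{m-1}=\cH^{m-1}\big(\partial^*A\cap(\partial P+\gamma_0)\big)+o(\eps^{m-1}).
\]
The set on the right contains almost all of $(\partial P+\gamma_0)\cap\{\|x\|<\eps/4\}$, so its measure is at least a positive constant times $\eps^{m-1}$. For small $\eps$, this contradicts Lemma~\ref{l:obstruction}(i).

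\smallskip\noindent\emph{Step 4: There are no $m$ flat points with independent normals.}
Otherwise, for small $\eps$, the set $A_\eps$ is a parallelepiped with edges $l_ie_i$. By varying $\gamma_i'$, we can choose each $l_i$ in a dense subset of an interval.

The intersection of $\Gamma$ with a line through $0$ has rank at most one. Indeed, otherwise the line would contain some $z\in\ZZ^m\setminus\{0\}$ and some $z'+n\alpha$ with $n\ne0$. As $m\ge2$, a nonzero integer form vanishes on $z$, and it would take a rational value on~$\alpha$. Thus $\{l:le_i\in\Gamma\}$ is a discrete subgroup of~$\RR$.

Choosing $l_1,\dots,l_m$ in turn, and avoiding finitely many cosets of a discrete group each time, we achieve that $\sum_{i\in S}l_ie_i\notin\Gamma$ for all nonempty $S\subset\{1,\dots,m\}$. This contradicts Lemma~\ref{l:obstruction}(ii).

\smallskip\noindent\emph{Step 5: Proof of (i).}
Suppose that $\partial P$ lies in countably many $C^1$ hypersurfaces. Call a boundary point \emph{smooth} if near it $P$ is the epigraph of a $C^1$ function. We claim that for each unit vector $v$ there is a smooth point $z$ with $\langle n(z),v\rangle\ne0$.

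Let $Z\subset\partial P$ be the support of the distribution $\partial_v\one_P$. It is compact, and it is nonempty because $P$ is bounded and has positive measure. By Baire's theorem, there are an open set $B$ and a $C^1$ hypersurface $\cS$ with $\emptyset\ne Z\cap B\subset\cS$. We write points as $y+sv$ with $y\in v^\perp$.

Suppose that $v$ is tangent to $\cS$ at all points of $Z\cap B$. By Sard's theorem, the projection of $Z\cap B$ to $v^\perp$ is null. In any cylinder $D\times I$ with closure in $B$, the function $\one_P$ is then almost everywhere independent of $s$ over the complement of a compact null subset of~$\overline D$. So $\partial_v\one_P=0$ on $B$, which is absurd.

Hence there is a cylinder $D\times I\subset B$ that meets $Z$ and in which $\cS$ is the graph of a $C^1$ function $D\to I$. Above and below this graph, $\one_P$ agrees almost everywhere with functions $\one_{D_+}(y)$ and $\one_{D_-}(y)$. Since the cylinder meets $Z$, the sets $D_+$ and $D_-$ differ in measure. Replacing $v$ by $-v$ if necessary, we may assume that $D_+\setminus D_-$ has positive measure.

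As $\partial P$ is null, some $y\in D$ has an interior point of $P$ above the graph and an exterior point below it. So almost every point of a neighborhood $D'$ of $y$ lies in $D_+\setminus D_-$. Since $P$ is the closure of its interior, it coincides with the epigraph in $D'\times I$. This proves the claim.

Thus there are $m$ smooth points with independent normals. By Step~3 and continuity, the normal is constant near each of them. So they are flat, contrary to Step~4.

\smallskip\noindent\emph{Step 6: Proof of (ii).}
Suppose that $P$ is a Lipschitz domain. Almost every boundary point is regular, and $\partial_v\one_P=\langle\nu_P,v\rangle\,\cH^{m-1}|_{\partial P}$. As $\partial_v\one_P\ne0$ for $v\ne0$, there are $m$ regular points with independent normals~$n_i$. By Step~3, $\nu_P\in\{\pm n_1,\dots,\pm n_m\}$ almost everywhere.

Use the coordinates of Step~2. Fix $i$, and let $z\in P$ maximize~$x_i$. Near $z$, the set $P$ is an epigraph, so no two of its normals are opposite. Hence there are signs $\epsilon_j$ with $\epsilon_j\partial_{e_j}\one_P\ge0$ near~$z$. Since $P$ is the closure of its interior, it follows that $z+\sum_js_j\epsilon_je_j\in P$ for all small $s_j\ge0$.

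By maximality, $\epsilon_i=-1$. For small $s>0$, the set $P$ therefore coincides with $\{x:x_i\le z_i\}$ near the point $z+s\sum_{j\ne i}\epsilon_je_j$, where $z_i$ now denotes the $i$-th coordinate of~$z$. So for each $i$ there is a flat point with normal $-n_i$, contrary to Step~4.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:conj}]
The first assertion follows from Theorem~\ref{t:sharp}(i). For the second, let $Z\subset V$ be the preimage of the union of the boundaries of the images of the atoms. By Theorem~\ref{t:sharp}(i), it suffices to show that $\partial F_i\subset Z+\Gamma$.

Let $x\in F_i\setminus(Z+\Gamma)$. For each $n$, almost all points of $\TT^m$ near $x$ have the same itinerary $i_0\cdots i_n$. So every representative of $x$ in $F$ lies in $\bigcap_n\overline{U_{i_0\cdots i_n}}$. By Lemma~\ref{l:natural}, $F$ is compact and $x$ is its only representative in~$F$. Hence a neighborhood of $x$ avoids $F+z$ for all $z\in\ZZ^m\setminus\{0\}$, and so it lies in~$F$. As $x\notin Z$, it follows that $x\in\inte F_i$.
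\end{proof}

\section{Examples and open questions}\label{s:ex}

\subsection{Polytopal partitions}
If all $\Psi_n$ are the identity, Proposition~\ref{p:limit} gives the partition into $d$ parallelepipeds that codes the hypercubic billiard. By Theorem~\ref{t:sharp}, one of its cylinders is not a bounded remainder set, which recovers the existence of unbalanced factors proved in \cite{BBJ}. The same conclusion holds for every natural partition in dimension at least two that has a polytope among its atoms.

\subsection{The classical algorithms}
By \cite[Theorems~6.2 and 6.5--6.7]{BST}, the following algorithms almost surely yield multiscale partitions: Cassaigne--Selmer and Jacobi--Perron for $d=3$, Brun for $d=4$, and Arnoux--Rauzy for $d\ge3$. By Theorem~\ref{t:sharp}, none of these Rauzy fractals is a Lipschitz domain, and none has its boundary in countably many $C^1$ hypersurfaces. By Theorem~\ref{t:every}, each of the translations concerned also has a multiscale partition with finite perimeter. This includes the translations arising from the Arnoux--Rauzy algorithm, which form a Lebesgue null set.

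\subsection{Open questions}
We do not know whether Theorem~\ref{t:sadic}, with its unimodular substitutions on $d$ letters, holds for every $\bu$ with rationally independent coordinates. Our proof needs the orbit $(g_s\Lambda)_{s\ge0}$ to visit certain open sets of lattices, and this is not guaranteed for badly approximable vectors. Nor do we know whether a multiscale Lipschitz partition can have linear factor complexity when $d\ge3$.

\end{document}
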